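\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\FOMC}{\mathrm{FOMC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\AEXP}{\mathsf{3AEXP}_{\mathrm{pol}}}

\begin{document}

\title{The uniform complexity of automatic structures\\ of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Kuske and Lohrey showed that first-order model checking for injective string automatic presentations of bounded degree is {\sf 2EXPSPACE}-complete. For non-injective presentations and for trees, their bounds leave exponential gaps. We close all of them. The problem is {\sf 2EXPSPACE}-complete for arbitrary string automatic presentations and {\sf 3EXPTIME}-complete for injective tree automatic presentations. For arbitrary tree automatic presentations, it is complete for triply exponential alternating time with polynomially many alternations. We also refute a conjecture of Kuske and Lohrey on sentences of fixed quantifier alternation depth.
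\end{abstract}

\section{Introduction}

A structure is \emph{string automatic} if its elements can be named by the words of a regular language in such a way that synchronous finite automata recognize its relations, including the relation ``names the same element''. The notion is due to Hodgson~\cite{Hod82} and to Khoussainov and Nerode~\cite{KN95}. Blumensath~\cite{Blu99} introduced the \emph{tree automatic} variant. The automata form a \emph{presentation}, which is \emph{injective} if every element has only one name. First-order sentences can be evaluated effectively in a presented structure, but in general not with elementary resources~\cite{BG00}. Lohrey~\cite{Loh03} found that the complexity becomes elementary if the Gaifman graph has \emph{bounded degree}.

Kuske and Lohrey~\cite{KL} determined the worst-case complexity for a fixed structure of bounded degree: it is {\sf 2EXPSPACE} for strings and {\sf 3EXPTIME} for trees. They also studied the \emph{uniform} problem $\FOMC(\cl C)$, whose input is a sentence together with a presentation from a class~$\cl C$. Let $\cl{SAb}$ and $\cl{TAb}$ be the classes of string and tree automatic presentations of bounded degree, and let $\cl{iSAb}$ and $\cl{iTAb}$ be their injective subclasses. The main theorem of~\cite{KL} puts $\FOMC(\cl{iSAb})$ in {\sf 2EXPSPACE}, $\FOMC(\cl{SAb})$ in {\sf 3EXPSPACE}, and $\FOMC(\cl{iTAb})$ in {\sf 4EXPTIME}. Since tree automatic presentations can be made injective in exponential time (Kuske and Weidner~\cite{KW11}), it follows that $\FOMC(\cl{TAb})$ is in {\sf 5EXPTIME}. Only the first of these four bounds was matched by a lower bound. Later, Durand-Gasselin and Habermehl~\cite{DH12} proved a triply exponential time bound for the generic automata construction on string automatic structures of bounded degree. We know of no improvement of the four bounds above.

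This paper determines the complexity of the three open cases. We write $\AEXP$ for triply exponential alternating time with polynomially many alternations. This class lies between {\sf 3NEXPTIME} and {\sf 3EXPSPACE}.

\begin{theorem}\label{T-main}
  Under polynomial time reductions,
  \begin{enumerate}[(1)]
  \item $\FOMC(\cl{SAb})$ is {\sf 2EXPSPACE}-complete,
  \item $\FOMC(\cl{iTAb})$ is {\sf 3EXPTIME}-complete, and
  \item $\FOMC(\cl{TAb})$ is $\AEXP$-complete.
  \end{enumerate}
\end{theorem}

The lower bounds in (1) and (2) are those of~\cite{KL}. The three upper bounds and the lower bound in (3) are new. We point out some consequences of the theorem and its proof.
\begin{itemize}
\item Non-injectivity does not affect the complexity for strings. It does for trees, unless $\cl{3EXPTIME}=\cl{3NEXPTIME}$.
\item $\FOMC(\cl{iTAb})$ is not {\sf 4EXPTIME}-hard, which answers a question from~\cite{KL}.
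\item The degree of a structure can be doubly exponential in the size of a string automatic presentation, as was also asked in~\cite{KL}. For trees, it can be triply exponential.
\item For some fixed $k$, model checking $\Sigma_k$-sentences over $\cl{TAb}$ is {\sf 3NEXPTIME}-hard. The arXiv version of~\cite{KL} conjectures that this problem is in {\sf 2EXPTIME} for every~$k$.
\end{itemize}

As in~\cite{KL}, our algorithms explore the neighborhoods that occur in the structure. A more economical test for the occurrence of a neighborhood yields (1) and (2). For (3), we show that such an occurrence has a short certificate (Proposition~\ref{P-short}). The lower bound in (3) rests on a small presentation in which all words of triply exponential length occur, although the degree is bounded (Proposition~\ref{P-collect}). The last part of the paper treats sentences of fixed alternation depth.

\section{Preliminaries}

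Let $\exp(0,x)=x$ and $\exp(h+1,x)=2^{\exp(h,x)}$. The classes $h${\sf EXPTIME}, $h${\sf NEXPTIME} and $h${\sf EXPSPACE} refer to the resource bound $\exp(h,n^{O(1)})$. A \emph{phase} of a computation of an alternating Turing machine~\cite{CKS81} is a maximal segment in which all non-halting states have the same type, existential or universal. The class $\Sigma_k^{h\cl{EXP}}$ consists of the problems accepted in alternating time $\exp(h,n^{O(1)})$ with at most $k$ phases, the first one existential. Thus $\Sigma_1^{h\cl{EXP}}=h\cl{NEXPTIME}$. Taking $h=3$ and allowing $n^{O(1)}$ phases gives $\AEXP$.

\subsection{Tree and string automata}

A \emph{tree} over $\Gamma$ is a $\Gamma$-labeled, finite, nonempty, prefix-closed subset of $\{0,1\}^*$ that contains $w0$ whenever it contains $w1$. \emph{Strings} are the trees contained in $0^*$. An $m$-dimensional \emph{tree automaton} $A$ is a nondeterministic top-down automaton that reads $m$ superimposed trees, padded with a symbol $\$\notin\Gamma$. It accepts an $m$-ary relation $R(A)$ on trees. A \emph{string automaton} is a tree automaton without branching transitions.

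It is convenient to pad trees everywhere. Let $\Gamma_\$=\Gamma\cup\{\$\}$. A \emph{labeling} is a map $t:\{0,1\}^*\to\Gamma_\$$ that equals $\$$ at all but finitely many nodes. We regard trees as labelings. The labeling with constant value $\$$ is denoted by $\bot$, and $t|_w$ is the labeling $v\mapsto t(wv)$.

Accordingly, we give each automaton a new state $q_\$$, whose only transition is $(q_\$,(\$,\dots,\$),q_\$,q_\$)$, and we insert $q_\$$ for the missing children in all other transitions. A \emph{run} on a tuple of labelings is then a map from $\{0,1\}^*$ to states that obeys the transitions at every node and equals $q_\$$ at all but finitely many nodes. It is \emph{successful} if the root carries the initial state. The tuples of labelings with a successful run are exactly those in $R(A)$.

\subsection{Structures and first-order logic}

Signatures are finite and relational. Two distinct elements of a structure $\mcA$ are adjacent in its \emph{Gaifman graph} if they occur together in a tuple of some relation. Degree, local finiteness and the distance $\dist$ refer to this graph. For a tuple $\bar a$, let $S(r,\bar a)$ be the set of elements at distance at most $r$ from some entry of $\bar a$. The \emph{neighborhood} $\Nb(r,\bar a)$ is the substructure induced on $S(r,\bar a)$, with $\bar a$ as a distinguished tuple.

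If $\dist(x,\bar a)<R$, then every tuple of a relation that contains $x$ lies within $S(R,\bar a)$. Hence an isomorphism $\pi:\Nb(R,\bar a)\to\Nb(R,\bar b)$ satisfies $\dist(\pi(x),\bar b)=\dist(x,\bar a)$, and it maps $S(r,x)$ onto $S(r,\pi(x))$ whenever $\dist(x,\bar a)+r\le R$. For the same reason, $\Nb(r,\bar a')$ can be computed from $\Nb(R,\bar a)$ if $r\le R$ and $\bar a'$ is a subtuple of~$\bar a$.

Every sentence can be brought into prenex form in polynomial time. A \emph{$\Sigma_k$-sentence} is a prenex sentence with $k$ alternating, possibly empty, quantifier blocks, the first one existential.

\subsection{Structures from automata}

A \emph{tree automatic presentation} is a tuple $P=(\Gamma,A_0,A_=,(A_r)_{r\in\mathcal S})$ of an alphabet and tree automata. Here $A_0$ accepts a set $L(A_0)$ of trees, each $R(A_r)$ is a relation on $L(A_0)$, and $R(A_=)$ is a congruence of $(L(A_0),(R(A_r))_{r\in\mathcal S})$. The quotient by this congruence is $\mcA(P)$. The presentation is \emph{injective} if $R(A_=)$ is the identity, and \emph{string automatic} if all automata are string automata. Its size $|P|$ is the sum, over all automata, of the dimension times the number of transitions. We may assume that $|P|\ge2$ and that the alphabet, the state sets, the signature and the arities have size $O(|P|)$.

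The problem $\FOMC(\cl C)$ is the set of pairs $(P,\varphi)$ with $P\in\cl C$ and $\mcA(P)\models\varphi$. Its restriction to $\Sigma_k$-sentences is $\Sigma_k$-$\FOMC(\cl C)$. We use the following known facts.

\begin{proposition}\label{P-known}
  \begin{enumerate}[(a)]
  \item {\rm(\cite{KN95} for strings, \cite{KW11} for trees.)} From a presentation $P$, one can compute in time $\exp(1,|P|^{O(1)})$ an injective presentation of an isomorphic structure. It is string automatic if $P$ is.
  \item {\rm(\cite[Sect.~2]{KL}.)} From an injective presentation $P$, one can compute in polynomial time an automaton $A_E$ with $R(A_E)=\{(u,v)\in L(A_0)^2\mid\dist(u,v)\le1\}$.
  \item {\rm(\cite[Sect.~2]{KL}, from the transducer bounds of Weber and Seidl.)} The degree of $\mcA(P)$ is at most $\exp(1,|P|^{O(1)})$ for $P\in\cl{iSAb}$, and at most $\exp(2,|P|^{O(1)})$ for $P\in\cl{iTAb}$.
  \item {\rm(\cite[Sect.~2]{KL}.)} It is decidable in exponential time whether a tuple of automata is a presentation, and whether it is injective. For injective presentations, bounded degree is decidable in polynomial time.
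  \end{enumerate}
\end{proposition}

By (a) and (d), membership in each of our four classes is decidable in exponential time. This is within all bounds below, so we assume that the input presentation belongs to the class in question.

\section{Upper bounds}

We first reduce model checking to the question of which neighborhoods occur in a structure. Then we show how to decide this question, and how to certify a positive answer.

\subsection{Model-theoretic background}

We need Gaifman's locality principle~\cite{Gai82} in a form that handles a whole quantifier block at once. That the locality radius is polynomial for fixed alternation depth was shown by Kuske and Schweikardt~\cite[Sect.~5.2]{KS17}. We include a direct proof of the version we use, which concerns possibly infinite structures.

\begin{lemma}\label{L-block}
  Let $\mcA$ be locally finite, $d\ge1$, $r\ge0$ and $R=(d+1)^2(2r+1)$. If $\Nb(R,\bar a)\cong\Nb(R,\bar b)$, then for every $d$-tuple $\bar c$ there is a $d$-tuple $\bar e$ with $\Nb(r,\bar a\bar c)\cong\Nb(r,\bar b\bar e)$.
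\end{lemma}

\begin{proof}
  Let $\pi:\Nb(R,\bar a)\to\Nb(R,\bar b)$ be an isomorphism and let $g=2r+1$. Call two elements \emph{linked} if their distance is at most $g$, and two sets linked if they contain linked elements. The $r$-neighborhood of two sets that are not linked is the disjoint union of their $r$-neighborhoods.

  By the pigeonhole principle, there is $s\in\{i(d+1)g\mid0\le i\le d\}$ such that no entry $c$ of $\bar c$ satisfies $s<\dist(c,\bar a)\le s+(d+1)g$. Call $c$ \emph{near} if $\dist(c,\bar a)\le s$, and \emph{far} otherwise. Let $U=S(s+dg,\bar a)$ and $V=\pi(U)=S(s+dg,\bar b)$. No far entry is linked to $U$. Since $s+(d+1)g\le R$, the bijection $\pi:U\to V$ and its inverse preserve links and $r$-neighborhoods of tuples.

  Partition the far entries into \emph{clusters}, the connected components with respect to links. For a cluster $C$, put $C_0=C$, and put $C_{i+1}=\pi^{-1}(C_i)$ as long as $C_i$ is linked to $S(s,\bar b)$. This is well defined: inductively, $C_i$ is connected by links and has at most $d$ elements, so in this case $C_i\subseteq V$ and $C_{i+1}\subseteq U$. The process stops. Otherwise, as $U$ is finite and $\pi$ is injective, an element of $C$ would return to itself, although $C\cap U=\emptyset$. Let $C^*$ be the last set obtained. It is not linked to $S(s,\bar b)$.

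  Suppose that $C^*=C_i$ and $D^*=D_j$ are linked for distinct clusters $C,D$, where $i\ge j$. Applying $\pi$ $j$ times shows that $C_{i-j}$ is linked to $D$. For $i=j$ this contradicts $C\neq D$, and for $i>j$ it contradicts $C_{i-j}\subseteq U$.

  Define $\bar e$ by replacing each near entry $c$ by $\pi(c)$, and each entry in a cluster $C$ by its image in $C^*$. Then $\Nb(r,\bar a\bar c)$ is a disjoint union of one part for $\bar a$ and the near entries, and one part for each cluster. The structure $\Nb(r,\bar b\bar e)$ decomposes in the same way, and corresponding parts are isomorphic.\qed
\end{proof}

Fix a locally finite structure $\mcA$ and a sentence $\varphi=Q_1\bar x_1\cdots Q_k\bar x_k\,\psi$, where $\psi$ is quantifier-free and $\bar x_j$ has length $d_j\ge1$. Let $\varphi_j(\bar x_1,\dots,\bar x_j)$ result from deleting the first $j$ blocks. Put $R_{k+1}=0$ and $R_j=(d_j+1)^2(2R_{j+1}+1)$. By Lemma~\ref{L-block} and downward induction on $j$,
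\begin{equation}\label{E-local}
  \text{the truth of $\varphi_j(\bar a)$ in $\mcA$ depends only on the isomorphism type of $\Nb(R_{j+1},\bar a)$.}
\end{equation}
Since $R_j+1\le2(d_j+1)^2(R_{j+1}+1)$ and $2(d+1)^2\le8^d$, the largest radius satisfies
\begin{equation}\label{E-radius}
  R_1\le\min\{8^{|\varphi|},\ (2(|\varphi|+1)^2)^k\}\ .
\end{equation}

The following evaluation scheme is that of~\cite[Sect.~3]{KL}, adapted to blocks. For $1\le j\le k$, a \emph{$j$-type} is a structure isomorphic to $\Nb(R_j,\bar a)$ for some assignment $\bar a$ to $\bar x_1,\dots,\bar x_j$. The only $0$-type is the empty structure. A $j$-type $\tau$ \emph{extends} a $(j-1)$-type $\sigma$ if the $R_j$-neighborhoods of the first $j-1$ blocks in $\tau$ and in $\sigma$ are isomorphic. The \emph{value} of a $k$-type is the truth value of $\psi$ in it. The value of a $(j-1)$-type is the disjunction (if $Q_j=\exists$) or conjunction (if $Q_j=\forall$) of the values of the $j$-types extending it.

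\begin{lemma}\label{L-value}
  The $0$-type has value true if and only if $\mcA\models\varphi$.
\end{lemma}

\begin{proof}
  We show by downward induction on $j$ that the $j$-type of $\bar a$ has the truth value of $\varphi_j(\bar a)$. This is clear for $j=k$. Let $\sigma$ be the $(j-1)$-type of $\bar a$ and let $Q_j=\exists$; the other case is dual. If $\varphi_j(\bar a,\bar c)$ holds, then $\Nb(R_j,\bar a\bar c)$ extends $\sigma$ and has value true. Conversely, let $\Nb(R_j,\bar b\bar c)$ extend $\sigma$ and have value true. Then $\varphi_{j-1}(\bar b)$ holds and $\Nb(R_j,\bar b)\cong\Nb(R_j,\bar a)$. Hence $\varphi_{j-1}(\bar a)$ holds by~(\ref{E-local}).\qed
\end{proof}

\subsection{Realizing neighborhoods}

Throughout this subsection, $P$ is an injective presentation, $m\ge2$ bounds its arities, and $A_E$ is the automaton from Proposition~\ref{P-known}(b). The realizability test of~\cite{KL} costs an additional exponential in the degree. It arises when an automaton searching for unlisted neighbors is complemented. We avoid it by recording the relevant information directly.

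Let $h_1,\dots,h_j$ be nodes, none a prefix of another, where $0\le j\le2$. A \emph{context} with \emph{holes} $h_1,\dots,h_j$ is defined like a labeling, but only on the nodes that have no $h_i$ as a prefix. We write $c[t^1,\dots,t^j]$ for the labeling obtained by inserting the labelings $t^1,\dots,t^j$ into the holes of $c$. A labeling is a context without holes, and a letter is a context with holes $0$ and $1$.

A run on a tuple of contexts with the same holes is defined as for labelings, except that it ends at the holes, where it may take any state. For an automaton $A$ of dimension $k$, let $A\langle c_1,\dots,c_k\rangle$ be the set of state tuples $(\rho(\varepsilon),\rho(h_1),\dots,\rho(h_j))$, where $\rho$ ranges over the runs on $(c_1,\dots,c_k)$.

\begin{definition}
  Let $\bar c=(c_1,\dots,c_\ell)$ be contexts with the same holes. The \emph{profile} $\pr(\bar c)$ consists of the following data:
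  \begin{enumerate}[(P1)]
  \item the set of pairs $(i,i')$ with $c_i=c_{i'}$;
  \item the sets $A\langle c_{i_1},\dots,c_{i_k}\rangle$, for each of the automata $A_0$, $A_E$, $A_r$ $(r\in\mathcal S)$ and all indices $i_1,\dots,i_k$;
  \item for every $i$, the union $O_i$ of the sets $A_E\langle c_i,c\rangle$ over all contexts $c\notin\{c_1,\dots,c_\ell\}$ with the same holes.
  \end{enumerate}
\end{definition}

A profile does not record the positions of the holes, and it can be written down with $(\ell|P|)^{O(m)}$ bits. Repeated entries carry no information:
\begin{equation}\label{E-repeat}
  \text{if $f$ is surjective and $c_i=c'_{f(i)}$ for all $i$, then $f$ and $\pr(\bar c')$ determine $\pr(\bar c)$.}
\end{equation}

\begin{lemma}\label{L-compose}
  Let $\bar c$ be an $\ell$-tuple of contexts with the same $j$ holes, let $\bar t^1,\dots,\bar t^j$ be $\ell$-tuples of labelings, and let $u_i=c_i[t_i^1,\dots,t_i^j]$. Then $\pr(\bar u)$ can be computed from $\pr(\bar c),\pr(\bar t^1),\dots,\pr(\bar t^j)$ in time $(\ell|P|)^{O(m)}$.
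\end{lemma}

\begin{proof}
  For (P1), two labelings are equal if and only if all their components are. For (P2), runs are glued together at the holes.

  For (P3), write an arbitrary labeling uniquely as $v=c[t^1,\dots,t^j]$. The \emph{name} of one of these $j+1$ components is the least index at which it occurs in the corresponding tuple $\bar c,\bar t^1,\dots,\bar t^j$, or $*$ if it does not occur there. The names and the data (P1) determine whether $v\in\{u_1,\dots,u_\ell\}$.

  Fix $i$ and a combination of names. The components with these names can be chosen independently of each other. Hence the union of the sets $A_E\langle u_i,v\rangle$ over all $v$ with these names is obtained by gluing $j+1$ sets, one for each component. Each of these sets is part of the given profiles: it is listed in (P2) if the name is an index, and in (P3) if it is $*$. We obtain $O_i$ as the union over those of the at most $(\ell+1)^3$ combinations of names that describe no entry of~$\bar u$.\qed
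\end{proof}

The profile of a tuple of letters can be computed directly. The profile of $(\bot,\dots,\bot)$ can be computed by emptiness tests for automata of polynomial size. A \emph{derivation} is a sequence of profiles of $\ell$-tuples that starts with $\pr(\bot,\dots,\bot)$, and in which each further member results by Lemma~\ref{L-compose} from a tuple of letters and two earlier members. The derivable profiles are exactly the profiles of $\ell$-tuples of labelings.

A \emph{candidate of radius $r$} is a structure $(\mcB,\bar b)$ with universe $\{1,\dots,\ell\}$ in which every element has distance at most $r$ from $\bar b$. It has \emph{size at most $s$} if $\ell$, $r$ and the length of $\bar b$ are at most $s$. A tuple $\bar u$ \emph{realizes} the candidate if $i\mapsto u_i$ is an isomorphism onto an $r$-neighborhood in $\mcA(P)$.

\begin{lemma}\label{L-real}
  For a candidate of size at most $s$, the following hold.
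  \begin{enumerate}[(a)]
  \item Whether $\bar u$ realizes it can be decided from $\pr(\bar u)$ in time $(s|P|)^{O(m)}$.
  \item Whether some tuple realizes it can be decided in time $\exp(1,(s|P|)^{O(m)})$.
  \item If $P$ is string automatic, then this can be decided in space $(s|P|)^{O(m)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We claim that $\bar u$ realizes $(\mcB,\bar b)$ if and only if
  \begin{enumerate}[(i)]
  \item $i\mapsto u_i$ embeds $\mcB$ into $\mcA(P)$ as an induced substructure, and
  \item whenever $\dist(i,\bar b)<r$ in $\mcB$, all neighbors of $u_i$ are entries of $\bar u$.
  \end{enumerate}
  Both conditions are necessary. Assume them, and let $\bar a$ be the image of $\bar b$. By (i), all $u_i$ lie in $S(r,\bar a)$. By (ii), if $\dist(i,\bar b)<r$, then every tuple of a relation containing $u_i$ lies in the image of $\mcB$. Induction on $r'\le r$ now shows that every element of $S(r',\bar a)$ is some $u_i$ with $\dist(i,\bar b)\le r'$. This proves the claim. Condition (i) can be read off (P1) and (P2). Condition (ii) says that the initial state of $A_E$ is not in $O_i$ for the relevant~$i$. This proves~(a).

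  For (b), compute all derivable profiles by saturation and apply (a). For (c), only labelings that equal $\$$ outside $0^*$ matter. Their profiles are obtained by derivation steps whose right argument is $\pr(\bot,\dots,\bot)$. A nondeterministic algorithm can guess these steps one at a time, storing only the current profile. Savitch's theorem completes the proof.\qed
\end{proof}

In general, a derivation may have to be exponentially long in $\ell$. For the elements of a neighborhood, the dependence on $\ell$ is only quadratic. This is the key to the upper bound for $\cl{TAb}$.

\begin{proposition}\label{P-short}
  Let $\bar a$ be a tuple of length $d\ge1$ in $\mcA(P)$, let $r\ge1$, and let $\bar u=(u_1,\dots,u_\ell)$ list $S(r,\bar a)$ without repetition. Then $\pr(\bar u)$ occurs in a derivation of length at most
  \[ \ell^2\cdot\exp\bigl(1,(d\,|P|^r)^{O(m)}\bigr)\ . \]
\end{proposition}

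\begin{proof}
  It suffices to bound the number of distinct profiles $\pr(\bar u|_w)$ for $w\in\{0,1\}^*$. Indeed, order these profiles by the least height of a tuple $\bar u|_w$ having that profile, where $(\bot,\dots,\bot)$ has height $0$. The resulting list is a derivation.

  For each pair $i<i'$, choose a node at which $u_i$ and $u_{i'}$ differ. Add the root and close the set under longest common prefixes. This gives a set $Z$ of at most $\ell^2$ nodes such that elements of $S(r,\bar a)$ that agree on $Z$ are equal.

  Let $y$ be a child of a node in $Z$. If some node of $Z$ has $y$ as a prefix, then there is a unique shortest such node $h$, and we put $D=y\{0,1\}^*\setminus h\{0,1\}^*$. Otherwise we put $D=y\{0,1\}^*$, and all references to $h$ below are to be omitted. These at most $2\ell^2$ \emph{pieces} $D$ partition the complement of $Z$. Let $q\le|P|^{O(1)}$ be the number of states of $A_E$, and let $K=d\,q^{2r}$.

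  \medskip\noindent
  \textbf{Claim.} The trees $u_1,\dots,u_\ell$ have at most $K$ distinct restrictions to each piece $D$.

  \smallskip\noindent
  For each $u\in S(r,\bar a)$, choose an index $i$, trees $a_i=v_0,v_1,\dots,v_r=u$, and successful runs $\rho_j$ of $A_E$ on $(v_{j-1},v_j)$ for $1\le j\le r$. The \emph{trace} of $u$ consists of $i$ and the states $\rho_j(y),\rho_j(h)$ for all $j$. There are at most $K$ traces.

  Let $u'$, with data $v'_j$ and $\rho'_j$, have the same trace as $u$. Let $v''_j$ agree with $v'_j$ on $D$ and with $v_j$ elsewhere, and define $\rho''_j$ in the same way. Since $\rho_j$ and $\rho'_j$ agree at $y$ and $h$, the map $\rho''_j$ is a successful run on $(v''_{j-1},v''_j)$. Moreover $v''_0=a_i$, so $v''_r\in S(r,\bar a)$. Now $v''_r$ agrees with $u$ on $Z$, and therefore $v''_r=u$. Thus $u$ and $u'$ agree on $D$, which proves the claim.
  \medskip

  Let $M=\exp(1,(K|P|)^{O(m)})$ bound the number of profiles of tuples with at most $K$ entries. Fix a piece $D$. By the claim, there is a surjection $f$ from $\{1,\dots,\ell\}$ onto a set of at most $K$ indices such that $u_i$ and $u_{i'}$ agree on $D$ whenever $f(i)=f(i')$. Let $w\in D$.

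  If $w$ is not a prefix of $h$, then $w\{0,1\}^*\subseteq D$. Hence $u_i|_w$ depends only on $f(i)$. By~(\ref{E-repeat}), such nodes $w$ contribute at most $M$ profiles.

  If $w$ is a prefix of $h$, then $u_i|_w=c_i[u_i|_h]$ for one-hole contexts $c_i$ that are read off from nodes of $D$. Again $c_i$ depends only on $f(i)$, so there are at most $M$ possibilities for $\pr(\bar c)$. The profile $\pr(\bar u|_h)$ does not depend on $w$. By Lemma~\ref{L-compose}, these nodes also contribute at most $M$ profiles.

  Together with the nodes of $Z$, we obtain at most $\ell^2+4\ell^2M$ profiles.\qed
\end{proof}

\subsection{The decision procedure}

\begin{theorem}\label{T-upper}
  Let $P$ be an injective presentation with arities at most $m\ge2$, and let $\delta\ge1$ be a given bound on the degree of $\mcA(P)$. Let $\varphi$ be a prenex sentence with $k$ quantifier blocks, let $R=R_1$ be as in~(\ref{E-radius}), and let $s=|\varphi|\,(\delta+1)^R$. Then $\mcA(P)\models\varphi$ can be decided
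  \begin{enumerate}[(1)]
  \item in space $(s|P|)^{O(m)}$, if $P$ is string automatic;
  \item in time $\exp(1,(s|P|)^{O(m)})$;
  \item in alternating time $(s|P|)^{O(m)}\cdot\exp(1,(|\varphi|\,|P|^R)^{O(m)})$, with one phase of type $Q_j$ for each block $Q_j\bar x_j$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Up to isomorphism, the $j$-types are the realizable candidates of radius $R_j$ whose distinguished tuple has length $d_1+\dots+d_j$. They have size at most $s$, so they can be written down with $(s|P|)^{O(m)}$ bits.

  For (1) and (2), we compute the value of the $0$-type recursively and apply Lemma~\ref{L-value}. Each of the $k\le s$ levels of the recursion runs through all candidates, tests realizability by Lemma~\ref{L-real}, and tests the extension relation by trying all bijections. This stays within the stated bounds.

  For (3), suppose that a $(j-1)$-type $\sigma$ has been chosen. In phase $j$, the machine guesses, in the mode $Q_j$,
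  \begin{itemize}
  \item a candidate $\tau$ for a $j$-type,
  \item an isomorphism showing that $\tau$ extends $\sigma$, and
  \item a derivation, of length at most the bound of Proposition~\ref{P-short}, that contains the profile of a tuple realizing $\tau$.
  \end{itemize}
  It checks these data deterministically, using Lemmas~\ref{L-compose} and~\ref{L-real}(a). If the check fails, it rejects in an existential phase and accepts in a universal one. Otherwise it continues with $\tau$. After phase $k$ it evaluates $\psi$. By Proposition~\ref{P-short}, the candidates that can pass the check are exactly the $j$-types extending $\sigma$. So the machine computes the value of the $0$-type, and its running time is as stated.\qed
\end{proof}

\begin{corollary}\label{C-upper}
  We have $\FOMC(\cl{SAb})\in\cl{2EXPSPACE}$, $\FOMC(\cl{iTAb})\in\cl{3EXPTIME}$ and $\FOMC(\cl{TAb})\in\AEXP$.
\end{corollary}

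\begin{proof}
  Let $n$ be the input size and write $e_h$ for a quantity bounded by $\exp(h,n^{O(1)})$. If necessary, make the presentation injective by Proposition~\ref{P-known}(a). This does not change the signature, so $m=O(n)$. Call the result $P$, and take $\delta$ from Proposition~\ref{P-known}(c). By~(\ref{E-radius}), we have $R\le e_1$, and $R\le e_0$ if $k$ is fixed. This gives the following bounds, whose last column is needed in Section~\ref{S-alt}.
  \[
  \begin{array}{l|c|c|c|c}
    \text{input class}\ &\ |P|\ &\ \delta\ &\ s\ &\ s\text{ for fixed }k\\\hline
    \cl{iSAb}&e_0&e_1&e_2&e_1\\
    \cl{SAb} &e_1&e_2&e_2&e_2\\
    \cl{iTAb}&e_0&e_2&e_2&e_2\\
    \cl{TAb} &e_1&e_3&e_3&e_3
  \end{array}
  \]
  In all rows $|P|^R\le e_2$, and $|P|^R\le e_1$ if $k$ is fixed. Hence Theorem~\ref{T-upper}(1) gives space $e_2$ for $\cl{SAb}$, and Theorem~\ref{T-upper}(2) gives time $e_3$ for $\cl{iTAb}$. Theorem~\ref{T-upper}(3) gives alternating time $e_3$ with at most $n$ phases for $\cl{TAb}$.\qed
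\end{proof}

By~\cite[Sect.~4]{KL}, there is a string automatic structure of bounded degree with a {\sf 2EXPSPACE}-hard theory, and a tree automatic one with a {\sf 3EXPTIME}-hard theory. Both have injective presentations. This proves parts (1) and (2) of Theorem~\ref{T-main}.

\section{Lower bounds}

It remains to show that $\FOMC(\cl{TAb})$ is $\AEXP$-hard. We first construct structures of bounded degree that contain all words of a very large length. Then we express alternating computations in them. The variants for $\cl{SAb}$ and $\cl{iTAb}$ that we prove along the way are used in Section~\ref{S-alt}.

\subsection{Collecting long words}

We view a word over $\Lambda$ as a finite linear order $\le$ with unary predicates $U_a$ for $a\in\Lambda$. A structure over $\le$, the $U_a$ and a further unary predicate $J$ \emph{collects the words of length $L$} if the substructure induced on the complement of $J$ is a disjoint union of words, among which is every word in $\Lambda^L$.

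The disjoint union of \emph{all} words is automatic and has a nonelementary theory~\cite{Mey75,KL}, but its degree is unbounded. We need a condition that small automata can check and that selects many, but boundedly many, positions of an arbitrary tree.

Call the numbers $0,\dots,\kappa-1$ \emph{ranks}. Position $i$ in a sequence $\lambda_1\cdots\lambda_t$ of ranks is \emph{free} if $\lambda_j\neq\max\{\lambda_i,\dots,\lambda_{j-1}\}$ for all $j>i$.

\begin{lemma}\label{L-free}
  Every sequence of ranks has at most $2^\kappa-1$ free positions. There is a sequence of length $2^\kappa-1$ all of whose positions are free.
\end{lemma}

\begin{proof}
  We use induction on $\kappa$, the case $\kappa=0$ being trivial. A free position remains free in every factor containing it. Delete everything before the first free position. In what remains, the largest rank $\kappa-1$ occurs at most once. The parts before and after such an occurrence use only smaller ranks. So there are at most $2(2^{\kappa-1}-1)+1$ free positions.

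  For the second statement, take the Zimin word $z_\kappa$, defined by $z_0=\varepsilon$ and $z_{i+1}=z_i\,i\,z_i$. Each of its nonempty factors contains its maximum only once, so all positions are free.\qed
\end{proof}

A \emph{tree skeleton} is a tree in which every node has zero or two children, every inner node $v$ carries a rank $\lambda(v)$, and every leaf carries a letter from $\Lambda$. Its \emph{targets} are its leaves. A \emph{string skeleton} is a string in which every node carries both a rank and a letter. All its nodes are targets.

Given a target $p$, we call $p$ and its ancestors \emph{marked}. The target $p$ is \emph{good} if, for every unmarked node $v$ that carries a rank,
\[
  \lambda(v)\neq\max\{\lambda(u)\mid u\text{ lies on the path from the last marked ancestor of $v$ to the parent of $v$}\}\ .
\]
The \emph{word} of a skeleton lists the letters of its good targets from left to right. In a string, this means in order of increasing depth.

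\begin{lemma}\label{L-skeleton}
  The word of a tree skeleton has length at most $2^{2^\kappa-1}$, and every word of exactly this length is obtained. The same holds for string skeletons and the length $2^\kappa-1$.
\end{lemma}

\begin{proof}
  In a string skeleton, the good targets are the free positions, so Lemma~\ref{L-free} applies.

  In a tree skeleton, call an inner node $u$ a \emph{fork} if both its subtrees contain a good target. Let $v$ be an inner node in one of these two subtrees. Choose a good target in the other subtree. For this target, $u$ is the last marked ancestor of $v$. Hence $\lambda(v)$ differs from the largest rank on the path from $u$ to the parent of $v$. Thus a fork is a free position in the rank sequence of every branch through it. By Lemma~\ref{L-free}, each branch has at most $2^\kappa-1$ forks, so there are at most $2^{2^\kappa-1}$ good targets.

  Conversely, take the complete binary tree of height $2^\kappa-1$ and write $z_\kappa$ along every branch. Then all leaves are good, and their letters can be chosen freely.\qed
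\end{proof}

We now take $\kappa=2^n$. A nondeterministic automaton of size $n^{O(1)}$ can find an error in a computation on $n$-bit numbers, an idea that goes back to Meyer and Stockmeyer~\cite{MS72}. We use the congruence to collapse all erroneous objects over one skeleton into a single element.

\begin{proposition}\label{P-collect}
  Let $(\cl C,h)$ be one of $(\cl{TAb},3)$, $(\cl{SAb},2)$, $(\cl{iTAb},2)$. From $n\ge1$ (in unary) and $\Lambda$, one can compute in polynomial time a presentation in $\cl C$ of a structure that collects the words of some length $L\ge\exp(h,n)/2$.
\end{proposition}

\begin{proof}
  We treat $\cl{TAb}$ and $\cl{SAb}$ together, using tree and string skeletons, respectively, with $\kappa=2^n$. An \emph{annotated skeleton} consists of a skeleton, a target $p$, and two arbitrary numbers $\alpha(v),\beta(v)<\kappa$ for every node $v$ that carries a rank. It is \emph{correct} if the following hold for all such $v$:
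  \begin{enumerate}[(C1)]
  \item If $v$ is the root, then $\alpha(v)=0$. If $v$ has parent $u$, then $\alpha(v)=\beta(u)$.
  \item If $v$ is marked, then $\beta(v)=\lambda(v)$. Otherwise $\alpha(v)\neq\lambda(v)$ and $\beta(v)=\max\{\alpha(v),\lambda(v)\}$.
  \end{enumerate}
  The equations determine $\alpha$ and $\beta$ from the skeleton and $p$. For unmarked $v$, they make $\alpha(v)$ the maximum in the definition of a good target. So a target has exactly one correct annotation if it is good, and none otherwise.

  We encode an annotated skeleton by replacing each node $v$ that carries a rank with a chain of $n$ nodes. The $i$-th node of the chain holds the $i$-th bits of $\lambda(v)$, $\alpha(v)$ and $\beta(v)$, most significant bit first. The last node of the chain inherits the children of $v$, and its letter if it has one. Every node also holds a bit telling whether it stems from a marked node. The set of all encodings, correct or not, is the language $L(A_0)$. It is accepted by an automaton of polynomial size that counts modulo $n$ and checks the shape of the marking.

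  Let $J\subseteq L(A_0)$ be the set of incorrect encodings. It too is accepted by an automaton of polynomial size. To find a violation of (C2) or of $\alpha(\varepsilon)=0$, the automaton guesses a chain and compares its tracks with constant memory. To find a violation of $\alpha(v)=\beta(u)$, it guesses a node in the chain of $u$, stores its $\beta$-bit, walks $n$ steps down, and compares the stored bit with the $\alpha$-bit it finds there.

  Write $s\sim t$ if $s,t\in L(A_0)$ have the same skeleton, and define
  \begin{align*}
    s\equiv t&\iff s=t,\text{ or }s\sim t\text{ and }s,t\in J\,,\\
    s\le t&\iff s\sim t,\text{ and $s\in J$ or $t\in J$ or the target of $s$ is not to the right of that of $t$}\,,\\
    U_a(s)&\iff s\in J\text{ or the target of $s$ carries the letter $a$}\,.
  \end{align*}
  The set $J$ occurs only positively. So automata of polynomial size for these relations on $L(A_0)$ are obtained by a fixed number of unions and products.

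  The relation $\equiv$ is an equivalence. Each of its classes is a singleton or the set of all incorrect encodings over one skeleton. The relations $J$, $\le$ and $U_a$ do not distinguish between the latter, so $\equiv$ is a congruence. The quotient has one connected component for each skeleton. This component consists of the word of the skeleton and at most one element of $J$. By Lemma~\ref{L-skeleton}, the quotient has bounded degree. It collects the words of length $\exp(3,n)/2$ in the tree case, and those of length $\exp(2,n)-1$ in the string case.

  For $\cl{iTAb}$, we use tree skeletons with $\kappa=n$, and treat ranks as letters. The universe consists of the skeletons in which a good target and its ancestors are marked. It is accepted by a top-down automaton that keeps $\beta$ in its state, so no annotation is needed. Let $J=\emptyset$, and define $\le$ and $U_a$ as above. This presentation is injective, has bounded degree, and collects the words of length $\exp(2,n)/2$.\qed
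\end{proof}

A word of length $L$ has degree $L-1$. Hence the degree bounds $\exp(2,|P|^{O(1)})$ for $\cl{SAb}$ and $\exp(3,|P|^{O(1)})$ for $\cl{TAb}$, which follow from Proposition~\ref{P-known}, are optimal up to the polynomial.

\subsection{Expressing computations}

Fix $h\in\{2,3\}$ and $n\ge5$, and let $T=\exp(h,n)$. We consider second-order sentences
\begin{equation}\label{E-SO}
  \Phi=\exists\bar Z_1\,\forall\bar Z_2\cdots Q\bar Z_j\ \theta
\end{equation}
over the linear order $(\{0,\dots,T-1\},<)$. Here the $\bar Z_i$ are tuples of binary relation variables and $\theta$ is a prenex first-order formula. To translate $\Phi$, we use the well-known coding of large numbers by nested sets, cf.~\cite{Sto74,CH90,FG04}. It allows us to compare numbers that are stored in different connected components. Let $\Lambda=\{a_0,\dots,a_{n-1}\}\cup\{1,\dots,h+2\}$.

\begin{lemma}\label{L-SO}
  From $n$ (in unary) and $\Phi$, one can compute in polynomial time a first-order sentence $\Phi'$ with the following property. If $\mcA$ collects the words of some length $L\ge T^4$ over $\Lambda$, then $\mcA\models\Phi'$ if and only if $(\{0,\dots,T-1\},<)\models\Phi$. If $\theta$ has $b$ quantifier blocks, then $\Phi'$ is a $\Sigma_{j+b+O(1)}$-sentence.
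\end{lemma}

\begin{proof}
  All quantifiers below are restricted to the complement of $J$. A position with letter $a_t$ has \emph{level} $0$, and a position with letter $i$ has level $i$. A position $y$ of level $i-1$ is a \emph{child} of a position $x$ of level $i$ if $x<y$ and all positions strictly between them have level less than $i$. This is expressed by a formula $\mathrm{ch}(x,y)$ with one quantifier.

  A position with letter $a_t$ has value $t$. A position $x$ of level $1\le i\le h$ has value $\val(x)=\sum_{t\in X}2^t$, where $X$ is the set of values of its children. Values at level $i$ are less than $\exp(i,n)$.

  We define formulas $\mathrm{lt}_i$ and $\mathrm{eq}_i$ that compare the values of two positions of level $i$, whether or not they lie in the same word. The formula $\mathrm{lt}_0(x,y)$ is the disjunction of $U_{a_t}(x)\wedge U_{a_{t'}}(y)$ over all $t<t'$. Further,
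  \begin{align*}
    \mathrm{eq}_i(x,y)&=\neg\mathrm{lt}_i(x,y)\wedge\neg\mathrm{lt}_i(y,x)\,,\\
    \mathrm{in}_i(z,x)&=\exists z'\,(\mathrm{ch}(x,z')\wedge\mathrm{eq}_i(z,z'))\,,\\
    \mathrm{lt}_{i+1}(x,y)&=\exists z\,\bigl(\mathrm{ch}(y,z)\wedge\neg\mathrm{in}_i(z,x)\wedge\forall z'\,(\mathrm{ch}(x,z')\wedge\mathrm{lt}_i(z,z')\to\mathrm{in}_i(z',y))\bigr)\,.
  \end{align*}
  The last formula says that the most significant bit in which the two values differ is set in~$\val(y)$.

  A position $z$ of level $h+2$ \emph{represents} the set of pairs $(\val(x'),\val(y'))$ such that $x'<y'$ are children of a common child of $z$. Membership of $(\val(x),\val(y))$ in this relation is expressed by
  \[
    \mathrm{rel}(z,x,y)=\exists u,x',y'\,\bigl(\mathrm{ch}(z,u)\wedge\mathrm{ch}(u,x')\wedge\mathrm{ch}(u,y')\wedge x'<y'\wedge\mathrm{eq}_h(x,x')\wedge\mathrm{eq}_h(y,y')\bigr)\,.
  \]
  Since $h\le3$, all these formulas have size polynomial in $n$ and bounded quantifier depth.

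  We check that all numbers and all relations occur in $\mcA$. Let $w_0(t)=a_t$. For $i\ge1$ and $t=\sum_{t'\in X}2^{t'}<\exp(i,n)$, let $w_i(t)=i\prod_{t'\in X}w_{i-1}(t')$. The first position of $w_i(t)$ has value $t$. Since $1+e^2\le2^e$ for $e\ge5$, induction gives $|w_i(t)|\le\exp(i,n)$. A relation $Z\subseteq\{0,\dots,T-1\}^2$ is represented by the first position of the word
  \[ (h+2)\prod_{(t,t')\in Z}(h+1)\,w_h(t)\,w_h(t')\ . \]
  Its length is at most $1+T^2(1+2T)\le T^4$. Appending letters $h+2$ does not change the children of any position, so we can pad this word to length $L$. Hence every relation is represented in $\mcA$, and every number below $T$ is the value of a position of level~$h$.

  Now let the first-order variables of $\Phi$ range over the positions of level $h$, and the relation variables over those of level $h+2$. Replace the atomic formulas by $\mathrm{lt}_h$, $\mathrm{eq}_h$ and $\mathrm{rel}$. A Boolean combination of formulas of bounded quantifier depth has a prenex form with boundedly many blocks, computable in polynomial time. This yields~$\Phi'$.\qed
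\end{proof}

The next lemma uses the computation tables known from Fagin's theorem~\cite{Fag74}.

\begin{lemma}\label{L-ATM}
  Let $M$ be a fixed one-tape alternating Turing machine with an existential initial state. Suppose that on input $w$ every computation has at most $j$ phases, takes fewer than $T$ steps, and uses fewer than $T$ cells. Then one can compute, in time polynomial in $|w|+j$, a sentence $\Phi$ of the form~(\ref{E-SO}) that holds in $(\{0,\dots,T-1\},<)$ if and only if $M$ accepts $w$. The number of quantifier blocks of $\theta$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
  We may assume that every non-halting configuration has a successor. For $Q\in\{\exists,\forall\}$, let $M_Q$ be the nondeterministic machine that behaves like $M$ in non-halting configurations of type $Q$ and leaves all other configurations unchanged. Write $C\Rightarrow_QC'$ if $M_Q$ can move from $C$ to $C'$ in exactly $T-1$ steps.

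  Let $C$ be reachable from the initial configuration $C_0$. If $C\Rightarrow_QC'$, then $C'$ is halting or not of type $Q$. Moreover, $C$ leads to acceptance if and only if some $C'$ with $C\Rightarrow_\exists C'$ does, and also if and only if every $C'$ with $C\Rightarrow_\forall C'$ does. Consequently, $M$ accepts $w$ if and only if there is $C_1$ with $C_0\Rightarrow_\exists C_1$ such that for all $C_2$ with $C_1\Rightarrow_\forall C_2$, and so on, the halting configuration $C_j$ is accepting.

  A sequence of $T$ configurations is a $T\times T$ table, which we describe by a tuple $\bar Z$ with one binary relation for each possible cell content. Let $\chi_i$ state that $\bar Z_i$ is a computation table of $M_\exists$ (for odd $i$) or of $M_\forall$ (for even $i$), and that its first row is $C_0$ (for $i=1$) or the last row of $\bar Z_{i-1}$ (for $i>1$). Let $\chi$ state that the last row of $\bar Z_j$ is accepting. These are the usual conditions on neighboring cells, with one existential block to name the cells holding $w$. So they are first-order formulas of polynomial size with boundedly many quantifier blocks. Let $\theta$ be a prenex form of $\chi_1\wedge(\chi_2\to(\chi_3\wedge\cdots\chi))$.\qed
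\end{proof}

\begin{theorem}\label{T-lower}
  The problem $\FOMC(\cl{TAb})$ is $\AEXP$-hard.
\end{theorem}

\begin{proof}
  Let $M$ accept a language in $\AEXP$. We may assume that $M$ has one tape and starts in an existential state. Given $w$, choose $n\ge5$ and $j$, both polynomial in $|w|$, such that Lemma~\ref{L-ATM} applies with $h=3$. Compute $\Phi$, and then $\Phi'$ by Lemma~\ref{L-SO}. Apply Proposition~\ref{P-collect} with parameter $n+3$ to obtain $P\in\cl{TAb}$. For $h\in\{2,3\}$ we have $\exp(h,n+3)/2\ge\exp(h,n)^8/2\ge T^4$. Hence $M$ accepts $w$ if and only if $\mcA(P)\models\Phi'$.\qed
\end{proof}

Together with Corollary~\ref{C-upper}, this completes the proof of Theorem~\ref{T-main}.

\section{Bounded quantifier alternation depth}\label{S-alt}

The arXiv version of~\cite{KL} ends with the conjecture that, for every $k\ge3$, the problem $\Sigma_k$-$\FOMC(\cl{SAb})$ is in {\sf EXPSPACE} and $\Sigma_k$-$\FOMC(\cl{TAb})$ is in {\sf 2EXPTIME}. It suggests a small locality radius as a route to a proof. A polynomial radius, as in~\cite{KS17} or~(\ref{E-radius}), does give these bounds when the degree is at most exponential in the input size. This is part (1) below, which we include for comparison. Parts (2) and (3) show what happens for larger degrees.

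\begin{theorem}\label{T-alt}
  There is a constant $c$ such that the following hold for every $k\ge1$.
  \begin{enumerate}[(1)]
  \item $\Sigma_k$-$\FOMC(\cl{iSAb})$ is in {\sf EXPSPACE}. The $\Sigma_k$-theory of a fixed structure of bounded degree is in {\sf EXPSPACE} if the structure is string automatic, and in {\sf 2EXPTIME} if it is tree automatic.
  \item For $\cl C\in\{\cl{SAb},\cl{iTAb}\}$, the problem $\Sigma_k$-$\FOMC(\cl C)$ is in $\Sigma_k^{2\cl{EXP}}$, and $\Sigma_{k+c}$-$\FOMC(\cl C)$ is hard for $\Sigma_k^{2\cl{EXP}}$.
  \item The problem $\Sigma_k$-$\FOMC(\cl{TAb})$ is in $\Sigma_k^{3\cl{EXP}}$, and $\Sigma_{k+c}$-$\FOMC(\cl{TAb})$ is hard for $\Sigma_k^{3\cl{EXP}}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We use the table in the proof of Corollary~\ref{C-upper}, with $k$ fixed. For $\cl{iSAb}$, and for a fixed injective presentation, we have $s\le e_1$. So (1) follows from parts (1) and (2) of Theorem~\ref{T-upper}.

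  Since $|P|^R\le e_1$, Theorem~\ref{T-upper}(3) gives alternating time $e_2$ for $\cl{SAb}$ and $\cl{iTAb}$, and $e_3$ for $\cl{TAb}$, with at most $k$ phases. These are the upper bounds in (2) and (3).

  For the lower bounds, repeat the proof of Theorem~\ref{T-lower} with $j=k$ and the appropriate pair $(\cl C,h)$ from Proposition~\ref{P-collect}. By Lemmas~\ref{L-SO} and~\ref{L-ATM}, the resulting sentence is a $\Sigma_{k+c}$-sentence for an absolute constant~$c$.\qed
\end{proof}

\begin{corollary}
  For all sufficiently large $k$, the problem $\Sigma_k$-$\FOMC(\cl{TAb})$ is not in {\sf 2EXPTIME}, and $\Sigma_k$-$\FOMC(\cl{SAb})$ is not in {\sf EXPSPACE} unless $\cl{EXPSPACE}=\cl{2NEXPTIME}$.
\end{corollary}

\begin{proof}
  For $k>c$, the first problem is {\sf 3NEXPTIME}-hard and the second is {\sf 2NEXPTIME}-hard. The first claim follows from the time hierarchy theorem, and the second from $\cl{EXPSPACE}\subseteq\cl{2NEXPTIME}$.\qed
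\end{proof}

\section{Open problems}

Parts (2) and (3) of Theorem~\ref{T-alt} locate the $\Sigma_k$-fragments in the doubly and triply exponential hierarchies only up to an additive constant. We have not determined their exact levels, nor the least $k$ for which the conjecture of Kuske and Lohrey fails.

We have also not treated the infinity and modulo-counting quantifiers. For string automatic structures without a degree bound, their complexity was recently studied by Klimmer, Kuske and Pfau~\cite{KKP26}. Proposition~\ref{P-short} certifies that a neighborhood occurs, but not how often. It would be interesting to know whether modulo counting raises the complexity of $\FOMC(\cl{TAb})$.

\end{document}
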